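\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\R{\mathbb{R}}
\def\cE{\mathcal{E}}
\def\cL{\mathcal{L}}
\def\cT{\mathcal{T}}

\begin{document}

\title{The Critical Intensity and the Percolation Exponent\\
of the Boolean Model in the Shannon Regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider Poisson Boolean models in $\R^n$ with intensity $e^{n\rho+o(n)}$ and radii distributed as $\bar X_n\sqrt n$, where $\bar X_n$ obeys a large deviations principle. For convex rate functions, Anantharam and Baccelli found the threshold $\tau_p$ below which the percolation probability $\theta_n$ tends to $0$. We drop convexity, weaken their moment condition, and show that:
(i) the critical intensity is $e^{n\tau_c+o(n)}$, where $\tau_c$ is given by a variational formula involving Gram determinants;
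(ii) for $\rho>\tau_c$, $\theta_n=e^{-n\cE(\rho)+o(n)}$ at every continuity point of a monotone function $\cE$ given by a similar formula;
(iii) for $\rho>\tau_p$, the decay of $1-\theta_n$ is governed by the radius below which a ball is isolated;
(iv) for convex rate functions, $\cE$ is continuous and explicit, and $\tau_c$ lies exactly $\log 2$ below the volume fraction threshold.
\end{abstract}

\section{Introduction}

Anantharam and Baccelli \cite{AB} studied Boolean models in $\R^n$ with intensity $e^{n\rho+o(n)}$ whose normalized radii satisfy a large deviations principle (LDP) with a convex rate function. Their percolation theorem \cite[Theorem 4]{AB} gives a value $\tau_p$ such that the percolation probability $\theta_n$ tends to $0$ for $\rho<\tau_p$ and stays away from $0$ for $\rho>\tau_p$. It gives no rate. Nor does it locate the critical intensity $\lambda_c(n)$, since an infinite cluster may exist and contain an exponentially small fraction of the balls.

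The asymptotics of $\lambda_c(n)$ were found by Penrose \cite{Pen} for constant radii. Gou\'er\'e and Marchand \cite{GM1,GM2} computed $\lim\frac1n\log\lambda_c(n)$ for two radii, weighted so that both cover comparable volumes. They showed that the branching process approximation gives the wrong exponent when the ratio of the radii exceeds $2$. For ratios below $2$, Gou\'er\'e and Lab\'ey \cite{GL} obtained an asymptotic equivalent, also for convex grains. To our knowledge, even the existence of the limit was not known for a general rate function.

This paper gives, for an arbitrary rate function, (a) the limit of $\frac1n\log\lambda_c(n)$ and (b) the exponential order of $\theta_n$ above the critical intensity. It then (c) solves both variational problems in the setting of \cite{AB}.

Several ingredients are borrowed. The comparison with planar percolation comes from \cite{Pen,GM2}. Cutting paths at their large balls, and weighing the number of paths against the room available for them, come from \cite{GM2}. Lemma \ref{l:cover} is a Poisson form of the multivariate covering lemma of information theory (see \cite{NEL}), and the renormalization in Section \ref{s:pf1} is that of Gou\'er\'e \cite{Gou}. The main new steps are Lemma \ref{l:order}, which shows that the first and second moment bounds match, and Lemma \ref{l:decay}, which controls all scales of radii at once.

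\section{Setup}

In dimension $n$, take a Poisson process of intensity $e^{n\rho_n}$, with $\rho_n\to\rho\in\R$. Its points are the centers of closed balls with i.i.d.\ radii distributed as $\bar X_n\sqrt n$. Add an independent ball of the same law at the origin, and let $\theta_n$ be the probability that its cluster contains infinitely many balls. The critical intensity $\lambda_c(n)$ is the infimum of the intensities for which $\theta_n>0$.

We assume that $(\bar X_n)$ satisfies an LDP on $[0,\infty)$, at speed $n$, with a good rate function $I$ which vanishes at some $R^*>0$. We also assume the tail condition of Varadhan's lemma \cite[Theorem 4.3.1]{DZ}:
\begin{equation}\label{tail}
\lim_{L\to\infty}\limsup_{n\to\infty}\EE[\bar X_n^{\,n};\bar X_n\ge L]^{1/n}=0 .
\end{equation}
This follows from the condition in \cite{AB} that $\limsup_n\EE[\bar X_n^{\gamma n}]^{1/n}<\infty$ for some $\gamma>1$. We do not assume that $I$ is convex. As in \cite{AB}, put
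\begin{align*}
\tau_v&=-\tfrac12\log(2\pi e)+\inf_{R\ge R^*}\big(I(R)-\log R\big),\\
\tau_p&=-\tfrac12\log(2\pi e)+\inf_{R\ge R^*}\big(I(R)-\log(R+R^*)\big),\\
\tau_d&=-\tfrac12\log(2\pi e)+\inf_{R\ge R^*}\big(2I(R)-\log(2R)\big).
\end{align*}
For convex $I$ these are the volume fraction, percolation and degree thresholds of that paper.

From now on all lengths are divided by $\sqrt n$. Intensities and densities refer to the multiple $\mu$ of Lebesgue measure that gives the unit ball mass $1$. The centers then have an intensity $\Lambda_n$ with $\Lambda_n^{1/n}\to\sqrt{2\pi e}\,e^\rho$. We write $u_n\preceq c^n$ if $\limsup u_n^{1/n}\le c$, and $u_n\succeq c^n$ if $\liminf u_n^{1/n}\ge c$. Define
\[
J(r):=\inf_{s\ge r}I(s),\qquad a(r):=\sqrt{2\pi e}\;e^{\rho-J(r)} .
\]
The function $a$ is nonincreasing, and constant on $[0,R^*]$. By the LDP, for $r>0$ and $0<\alpha<1$,
\begin{equation}\label{ldp}
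\PP(\bar X_n\ge r)\preceq e^{-nJ(r)},\qquad \PP(\bar X_n>\alpha r)\succeq e^{-nJ(r)} .
\end{equation}
Thus $a(r)^n$ is roughly the intensity of the balls of radius at least $r$. From (\ref{tail}) and (\ref{ldp}), $ra(r)\to0$ as $r\to\infty$. Also, for large $n$, every bounded set meets finitely many balls, so a cluster is infinite exactly when it is unbounded.

A \emph{path} is a sequence of distinct balls, each meeting the next. We use two standard tools. The Mecke formula \cite[Chapter 4]{LP} turns the expectation of a sum over tuples of distinct Poisson points into an integral against the product intensity, the other points being distributed as the original process. The BK inequality \cite{vdB,MR} bounds the probability that increasing events occur on disjoint sets of balls by the product of their probabilities. We apply it only to connection events for balls of bounded radius. Together they give the \emph{cutting bound}: if a path is cut at some of its balls, the probability that it exists is at most the integral, over the cutting balls and against their intensity, of the product of the probabilities of the pieces.

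Section \ref{s:res} states and motivates the results, and Section \ref{s:proofs} proves them. Section \ref{s:concl} discusses their scope and the case of Gaussian grains.

\section{Results}\label{s:res}

\subsection{Critical Intensity}

A \emph{chain} with $k\ge0$ steps consists of radii $r_0,\dots,r_k>0$ and affinely independent points $x_0,\dots,x_k$ of some Euclidean space, such that
\[
|x_i-x_{i-1}|\le r_{i-1}+r_i,\qquad 1\le i\le k .
\]
A chain does not depend on $n$. For $S\subset\{1,\dots,k\}$, let
\[
V(S):=\Big(\det\big(\langle x_i-x_0,x_j-x_0\rangle\big)_{i,j\in S}\Big)^{1/2},\qquad
F(S):=V(S)\prod_{i\in S}a(r_i),
\]
with $V(\emptyset)=F(\emptyset)=1$.

Place $x_0$ at the origin of $\R^n$. The mean number of approximate copies, in the Boolean model, of the part of the chain indexed by $S$ is about $F(S)^n$. A copy of the chain contains a copy of each part, so it should exist with probability about $(\min_SF(S))^n$. A branching process approximation sees only the sets $S=\{1,\dots,j\}$. If a chain is likely to exist and ends with a ball at least as large as its first one, it can be repeated indefinitely.

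Accordingly, we call a chain a \emph{seed} if $k\ge1$, $r_k\ge r_0$, and $F(S)>1$ for every nonempty $S$. Seeds exist if and only if $\rho>\tau_c$, where
\begin{equation}\label{tauc}
\tau_c:=-\frac12\log(2\pi e)+\inf_{\substack{\text{chains}\\ k\ge1,\ r_k\ge r_0}}\ \max_{S\neq\emptyset}\ \frac1{|S|}\Big(\sum_{i\in S}J(r_i)-\log V(S)\Big).
\end{equation}
Our first theorem says that there is no other mechanism for percolation.

\begin{thm}\label{t:crit}
The number $\tau_c$ is finite. If $\rho<\tau_c$, then $\theta_n=0$ for all large $n$. If $\rho>\tau_c$, then $\theta_n>0$ for all large $n$. Hence
\[
\lim_{n\to\infty}\frac1n\log\lambda_c(n)=\tau_c .
\]
\end{thm}

One-step chains with $r_0=r_1$ give $\tau_c\le\tau_v-\log2$. The model of \cite{GM1,GM2} corresponds to $I(1)=0$, $I(b)=\log b$ for one value $b>1$, and $I=\infty$ elsewhere. Their results show that this inequality can be strict.

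\subsection{Percolation Exponent}

Define the \emph{critical radius} $r_c=r_c(\rho)$ as the infimum of the initial radii $r_0$ of seeds, with $\inf\emptyset=\infty$. We shall see that a ball of radius larger than $r_c$ percolates with overwhelming probability. The ball of the origin should therefore percolate by being that large or by being linked to such a ball. For $\rho>\tau_c$, put
\begin{equation}\label{expo}
\cE(\rho):=\inf_{\substack{\text{chains}\\ k\ge0,\ r_k\ge r_c}}\Big(J(r_0)-\log\min_{S\subset\{1,\dots,k\}}F(S)\Big).
\end{equation}
This function is finite, nonnegative and nonincreasing.

\begin{thm}\label{t:exp}
For every $\rho>\tau_c$,
\[
\cE(\rho+)\le\liminf_{n\to\infty}\frac{-\log\theta_n}{n}\le\limsup_{n\to\infty}\frac{-\log\theta_n}{n}\le\cE(\rho-).
\]
In particular, $\theta_n=e^{-n\cE(\rho)+o(n)}$ for all but countably many $\rho>\tau_c$.
\end{thm}

Jumps of $\cE$ do occur, and at a jump neither bound can be improved (Section \ref{s:scope}). Above $\tau_p$ the exponent vanishes, and the quantity of interest is $1-\theta_n$.

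\begin{thm}\label{t:above}
Let $\rho>\tau_p$. Then $\cE(\rho)=0$,
\begin{equation}\label{rcabove}
r_c=\max\Big\{0,\ \inf_{s\ge R^*}\Big(\frac1{a(s)}-s\Big)\Big\}<R^*,
\end{equation}
and
\[
\inf_{r\le r_c}I(r)\le\liminf_{n\to\infty}\frac{-\log(1-\theta_n)}n\le\limsup_{n\to\infty}\frac{-\log(1-\theta_n)}n\le\inf_{r<r_c}I(r).
\]
If $\bar X_n\to R^*$ in probability, then $\theta_n\to1$. If $\rho>\tau_v$, then $1-\theta_n\le\exp(-e^{cn})$ for some $c>0$ and all large $n$.
\end{thm}

\subsection{Convex Rate Functions and Ordering of the Thresholds}

In the setting of \cite{AB}, chains with at most one step are optimal.

\begin{thm}\label{t:convex}
Suppose that $I$ is convex. Then $\tau_c=\tau_v-\log2$. For every $\rho\in(\tau_c,\tau_p]$,
\begin{equation}\label{rcconvex}
r_c=\inf\{r>0:\ (r+s)a(s)>1\text{ for some }s\ge r\}
\end{equation}
and
\begin{equation}\label{econvex}
\lim_{n\to\infty}\frac{-\log\theta_n}n=\cE(\rho)=\min_{R^*\le r\le r_c}\Big(I(r)+\log\frac{2r_c}{r+r_c}\Big).
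\end{equation}
\end{thm}

Since $2I\ge I$, the ordering proved in \cite{AB} for convex $I$ extends to
\[
\tau_c\le\tau_d\le\tau_p\le\tau_v=\tau_c+\log2 .
\]
For Gaussian grains the first inequality is strict (Section \ref{s:gauss}). An infinite cluster then appears while the mean degree is still exponentially small. This is consistent with \cite{AB}, where absence of percolation means $\theta_n\to0$.

\subsection{A Planar Recursion}

There is a second description of $\tau_c$, in which triangles replace determinants. A \emph{bridge} is a chain with $k\ge1$ whose interior radii $r_1,\dots,r_{k-1}$ are at most $\min(r_0,r_k)$. Its \emph{span} is $|x_k-x_0|$. Cutting it at an interior index of largest radius gives two bridges, which we cut in turn until only single steps remain. Ties may be broken in any way, and these choices are part of the bridge.

Each interior index $i$ is the cutting point of one sub-bridge, whose end indices we call $i^-<i^+$. Let $H_i$ be the distance from $x_i$ to the line through $x_{i^-}$ and $x_{i^+}$. A set $U$ of interior indices is \emph{closed} if $i\in U$ implies $i^-,i^+\in U\cup\{0,k\}$. The \emph{value} of the bridge is
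\[
v:=\min_{U\text{ closed}}\ \prod_{i\in U}a(r_i)H_i .
\]
A single step has value $1$. If the first cut is at $j$ and the two halves have values $v_1,v_2$, then
\begin{equation}\label{vrec}
v=\min\{1,\ a(r_j)H_jv_1v_2\}.
\end{equation}

Let $p(r,s,d)$ be the supremum of the values of bridges with end radii $r,s$ and span $d>0$. It equals $1$ for $d\le r+s$. For $d>r+s$, gluing two bridges along two sides of a triangle, using new coordinates for each, shows that
\begin{multline}\label{prec}
p(r,s,d)=\min\Big\{1,\ \sup\ a(t)\,h\;p\big(r,t,\sqrt{x^2+h^2}\big)\\
\times p\big(t,s,\sqrt{(d-x)^2+h^2}\big)\Big\},
\end{multline}
where the supremum is over $0<t\le\min(r,s)$, $x\in\R$ and $h>0$. By induction on $k$, $p$ is the least nonnegative solution of these equations. For $r\le s$, put
\[
M(r,s):=\sup_{d>0}\ a(s)\,d\,p(r,s,d).
\]

\begin{prop}\label{p:planar}
We have $r_c=\inf\{r: M(r,s)>1\text{ for some }s\ge r\}$. Moreover, $\rho>\tau_c$ if and only if $M(r,r)>1$ for some $r$.
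\end{prop}

\section{Proofs}\label{s:proofs}

\subsection{Realizing a Chain}

\begin{lem}\label{l:cover}
Let $x_0,\dots,x_k$ be affinely independent. Let $\Pi_1,\dots,\Pi_k$ be independent homogeneous Poisson processes in $\R^n$ with intensities $\lambda_i\succeq a_i^n$, where $a_i>0$. Put $y_0=0$. The probability that there are $y_i\in\Pi_i$ with $|y_i-y_{i-1}|\le|x_i-x_{i-1}|$ for $1\le i\le k$ is
\[
\succeq\Big(\min_SV(S)\prod_{i\in S}a_i\Big)^n .
\]
\end{lem}

\begin{proof}
Fix $\delta>0$, and let $G$ be the Gram matrix of the vectors $e^{-\delta}(x_i-x_0)$. Let $Y_1,\dots,Y_k\in\R^n$ be the columns of a matrix whose rows are independent with law $N(0,G/n)$. Denote their joint density by $f$, and its marginals by $f_S$. Write $\Gamma(y)$ for the Gram matrix of $y=(y_1,\dots,y_k)$.

Let $T$ be the set of $y$ satisfying the required inequalities and $\mathrm{tr}(G_S^{-1}\Gamma(y)_S)\ge|S|-2\delta$ for all nonempty $S$. Since $\Gamma(Y)\to G$ in probability, $\PP(Y\in T)\to1$. The unit ball has Lebesgue measure at most $(2\pi e/n)^{n/2}$. Hence, for $y\in T$,
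\[
f_S(y_S)\le(\det G_S)^{-n/2}e^{\frac n2(|S|-\mathrm{tr}(G_S^{-1}\Gamma(y)_S))}\le e^{n(k+1)\delta}V(S)^{-n}.
\]

Let $Z$ be the sum of $f1_T/(\lambda_1\cdots\lambda_k)$ over $\Pi_1\times\dots\times\Pi_k$. Then $\EE Z\to1$. Sort pairs of tuples by the set $S$ on which they agree. If $g_S$ is the $S$-marginal of $f1_T$, the Mecke formula gives
\[
\EE Z^2=\sum_S\frac{\int g_S^2\,d\mu^{\otimes S}}{\prod_{i\in S}\lambda_i}\le e^{n(k+1)\delta}\sum_S\frac{V(S)^{-n}}{\prod_{i\in S}\lambda_i}.
\]
Now use $\PP(Z>0)\ge(\EE Z)^2/\EE Z^2$ and let $\delta\to0$.
\end{proof}

\begin{lem}\label{l:seed}
If $r>r_c$, there is $c>0$ such that, for large $n$, an added ball $B(0,r)$ lies in an infinite cluster with probability at least $1-\exp(-e^{cn})$.
\end{lem}

\begin{proof}
Take a seed with $r_0<r$. Choose $\alpha<1$ with $\alpha^{3|S|}F(S)\ge1$ for all $S$, and $\eta>0$ with $3\eta\le(\alpha-\alpha^2)\min_ir_i$. Partition $\R^n$ into the columns $\eta(z+[0,1)^2)\times\R^{n-2}$, $z\in\mathbb Z^2$.

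Given a ball of radius larger than $\alpha r_0$, centered in a column or in an adjacent one, we \emph{test} the column as follows. Split its balls at random into $N=\lfloor\alpha^{-n}\rfloor$ groups of $k$ families each. In the $i$-th family of each group, keep the balls of radius larger than $\alpha r_i$ and project their centers on $\R^{n-2}$. By (\ref{ldp}), this gives independent Poisson processes with intensities $\succeq(\alpha a(r_i))^n$.

Apply Lemma \ref{l:cover} in dimension $n-2$ to the points $\alpha^2x_i$, starting at the projected center of the given ball. With probability $e^{-o(n)}$, a given group contains balls whose successive centers are at distance at most
\[
\alpha^2(r_{i-1}+r_i)+3\eta\le\alpha(r_{i-1}+r_i).
\]
They form a path from the given ball to a ball of the column with radius larger than $\alpha r_k\ge\alpha r_0$. The test succeeds if this happens in some group. Its failure probability $q_n$ is at most $\exp(-Ne^{-o(n)})$, and does not depend on the given ball.

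Test the column of the origin from $B(0,r)$. Then, as long as possible, test an untested neighbor of a successful column from the last ball found in that column. Each test uses new points. So the successful columns are distributed as the cluster of the origin in site percolation on $\mathbb Z^2$ with parameter $1-q_n$. By the Peierls argument, this cluster is finite with probability $O(q_n)$.
\end{proof}

\subsection{Proof of Proposition \ref{p:planar}}

The value of a bridge involves only closed sets, whereas Lemma \ref{l:cover} involves all sets. The next lemma shows that, below the critical radius, this makes no difference.

\begin{lem}\label{l:order}
Let $m\ge1$ and $t_0\le\dots\le t_m$, with $t_{m-1}<r_c$ and $a(t_m)>0$. For $1\le j\le m$, let a bridge be given with end radii $t_{j-1},t_j$, span $d_j$ and value $v_j$. Then there is a chain with first radius $t_0$ and last radius $t_m$ such that
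\[
\min_SF(S)\ge\prod_{j=1}^ma(t_j)d_jv_j .
\]
\end{lem}

\begin{proof}
We concatenate the bridges and place their points anew. First place the $m+1$ ends, which we call junctions, with mutually orthogonal increments of lengths $d_j$. Then place the interior points in the order of the cuts. Each triangle $x_{i^-}x_ix_{i^+}$ keeps its side lengths, and its altitude from $x_i$ is taken orthogonal to all directions used so far. Distances between consecutive points are unchanged, so we get a chain.

Among the minimizers of $F$, let $S$ have the largest cardinality. We claim that there is no pair $l\in S\cup\{0\}$, $l'\notin S\cup\{0\}$ such that
\begin{equation}\label{forbid}
r_l\le r_{l'},\qquad r_l<r_c,\qquad\text{no index strictly between $l$ and $l'$ is in $S$.}
\end{equation}
Suppose there is one. Let $T$ be a nonempty set of indices between $l$ (excluded) and $l'$ (included). By the choice of $S$, $F(S\cup T)>F(S)$. The ratio $V(S\cup T)/V(S)$ is the volume spanned by the vectors $x_i-x_l$, $i\in T$, after projection on the orthogonal complement of $\{x_j-x_0:j\in S\}$. Projection does not increase volume. So the part of the chain running from $l$ to $l'$, with $x_l$ as its base point, is a seed. This contradicts $r_l<r_c$.

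The set $S\cup\{0\}$ contains every junction. Otherwise, a missing junction $l'$ and the nearest $l\in S\cup\{0\}$ to its left would satisfy (\ref{forbid}). Next, let $i\in S$ be interior to one of the bridges, and suppose that $l'=i^+$ is not in $S$. The largest $l\in S$ below $l'$ lies strictly between $i^-$ and $i^+$. Hence $r_l\le r_{l'}$, and (\ref{forbid}) holds again. Thus $i^+\in S$, and symmetrically $i^-\in S\cup\{0\}$.

So $S$ meets the interior of the $j$-th bridge in a closed set $U_j$. By the orthogonality in the construction,
\[
F(S)=\prod_{j=1}^m\Big(a(t_j)d_j\prod_{i\in U_j}a(r_i)H_i\Big)\ge\prod_{j=1}^ma(t_j)d_jv_j .\qedhere
\]
\end{proof}

Since $F(\emptyset)=1$, the case $m=1$ gives
\begin{equation}\label{Mle}
M(r,s)\le1\qquad\text{if }r\le s\text{ and }r<r_c .
\end{equation}
By the definition of $\cE$, the lemma also gives
\begin{equation}\label{ME}
e^{-J(t_0)}\prod_{j=1}^mM(t_{j-1},t_j)\le e^{-\cE(\rho)}\qquad\text{if }t_0\le\dots\le t_{m-1}<r_c\le t_m .
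\end{equation}

Conversely, stop a seed at the first index $k\ge1$ with $r_k\ge r_0$. The result is both a seed and a bridge; let $d$ be its span. For closed $U$, Gram--Schmidt orthogonalization in the order of the cuts gives
\[
1<F(U\cup\{k\})\le a(r_k)\,d\prod_{i\in U}a(r_i)H_i .
\]
Hence $M(r_0,r_k)>1$. With (\ref{Mle}), this proves the formula for $r_c$. The second assertion follows because $M(r,s)\le M(s,s)$, as one sees by enlarging the first ball of a bridge.

\subsection{Finitely Many Radii}

Let $\cT$ be a finite set of radii $t\in(0,r_c)$ with $a(t)>0$, and let $\epsilon>0$. In this subsection the balls of radius $t\in\cT$ form independent Poisson processes with intensities $\lambda_t\preceq(e^{-\epsilon}a(t))^n$. Let $Q(R,k)$ be the probability that an added ball $B(0,R)$ starts a path with $k$ further balls. Let $P(r,s,d)$ be the probability that two added balls of radii $r,s$, with centers at distance $d$, are joined by a path whose intermediate radii are at most $\min(r,s)$.

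\begin{lem}\label{l:finite}
Fix $R,r,s,\delta>0$.
\begin{itemize}
\item[(a)] There are $C,c>0$ such that, for large $n$, $Q(R,k)\le e^{n(C-ck)}$ for all $k$.
\item[(b)] For large $n$, $P(r,s,d)\le(p(r,s,d)+\delta)^n$ for all $d>0$.
\item[(c)] $\int P(r,s,|y|)\,\mu(dy)\preceq\big(\sup_dd\,p(r,s,d)\big)^n$.
\end{itemize}
\end{lem}

\begin{proof}
\emph{Short paths.} Let $P_K$ be defined like $P$, with at most $K$ intermediate balls. We prove (b) for $P_K$ by induction on $K$. It is clear if $K=0$ or $p(r,s,d)=1$. Otherwise $d>r+s$, and we cut the path at a largest intermediate ball. In cylindrical coordinates about the line of the two centers, the cutting bound gives, for large $n$,
\[
P_K(r,s,d)\le c_n\sum_{t\in\cT,\ t\le\min(r,s)}a(t)^n\iint h^{n-2}P_{K-1}(r,t,d_1)P_{K-1}(t,s,d_2)\,dx\,dh .
\]
Here $d_1^2=x^2+h^2$, $d_2^2=(d-x)^2+h^2$, and $c_n$ grows polynomially. The integrand vanishes outside a bounded set independent of $n$ and $d$. Use $P_{K-1}\le P_{K-1}^{(n-2)/n}$, the induction hypothesis with a sufficiently small error, and (\ref{prec}). The right side is then at most $O(c_n)(p(r,s,d)+\delta/2)^{n-2}$. This is at most $(p(r,s,d)+\delta)^n$ for large $n$, uniformly in $d$.

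Since $P_K(r,s,\cdot)$ has bounded support, integration in polar coordinates gives (c) for $P_K$.

\emph{Proof of (a).} We use induction on $|\cT|$, the empty case being trivial. Let $t=\max\cT$, and let $Q'$ be the function $Q$ for $\cT\setminus\{t\}$. Let $g(R,k)$ be the mean number of balls of radius $t$ joined to $B(0,R)$ by a path with exactly $k$ intermediate balls, all of radius less than $t$. By induction, there are $C',c'>0$, depending on $R$, such that
\[
g(R,k)\le\lambda_t(R+(2k+1)t)^nQ'(R,k)\le e^{n(C'-c'k)} .
\]
For each fixed $k$, the bound for short paths and (\ref{Mle}) also give $g(t,k)\preceq e^{-\epsilon n}$.

Put $z=e^{\eta n}$ and $\tilde g(R)=\sum_kg(R,k)z^k$, and define $\tilde Q,\tilde Q'$ likewise. Use the first bound on $g$ for $k$ beyond a fixed value, and the second for the remaining $k$. If $\eta>0$ is small enough, this gives $z\tilde g(t)\le1/2$ for large $n$. For small $\eta$, the sums $\tilde g(R)$, $\tilde Q'(R)$ and $\tilde Q'(t)$ are at most $e^{O(n)}$. Cutting a path at all its Poisson balls of radius $t$, we get
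\[
\tilde Q(R)\le\tilde Q'(R)+z\tilde g(R)\sum_{j\ge0}(z\tilde g(t))^j\,\tilde Q'(t)\le e^{Cn}.
\]
This proves (a), with $c=\eta$.

\emph{Long paths.} Paths with more than $K$ intermediate balls contribute at most $Q(r,K+1)$ to $P$. They contribute at most $\sum_{k>K}(r+s+2k\max\cT)^nQ(r,k)$ to the integral in (c). By (a), both decay at any prescribed exponential rate once $K$ is large. This proves (b) and (c).
\end{proof}

\subsection{Long Bridges}

The constants of Lemma \ref{l:finite} depend on $\cT$. To treat unbounded radii we need an estimate that is uniform in the largest radius.

\begin{lem}\label{l:decay}
If $\rho<\tau_c$, there is $C<\infty$ such that, whenever $a(r)>0$ and $d\ge4r$,
\[
p(r,r,d)\le\frac{C}{(ra(r))^2}\Big(\frac rd\Big)^7 .
\]
\end{lem}

\begin{proof}
Choose $\zeta>0$ with $\rho+2\zeta<\tau_c$. Put $c=\sqrt{e^{2\zeta}-1}$ and $\ell_r=1/a(r)$. Consider a bridge with end radii $r,s$, where $\ell_r,\ell_s<\infty$, and with span $d$ and value $v$. Define
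\[
w=\sum_{0<i<k}2r_i,\qquad \cL=r+w+s,\qquad \Delta=\sum_{i=1}^k|x_i-x_{i-1}|-d .
\]

\emph{Step 1: stretching.} Add a coordinate, and replace $x_i$ by
\[
e^{-\zeta}\Big(x_i,\ c\sum_{j=1}^i(r_{j-1}+r_j)\Big).
\]
Since $1+c^2=e^{2\zeta}$, this is a bridge with the same radii. Its altitudes are at least $e^{-\zeta}H_i$, so its value at parameter $\rho+2\zeta$ is at least $v$. Its span is at least $e^{-\zeta}\max(d,c\cL)$. At that parameter $r_c=\infty$, so (\ref{Mle}) gives
\begin{equation}\label{stretch}
v\max(d,c\cL)\le e^{-\zeta}\max(\ell_r,\ell_s).
\end{equation}
Applied to a single step, this shows that $\ell_t\ge2t$ for all $t$.

\emph{Step 2: an entropy inequality.} We show by induction on $k$ that, for a constant $A$ depending only on $\zeta$,
\begin{equation}\label{pot}
w\log v\le\Phi:=w\log(\ell_r\ell_s)-7w\log w+5\sum_{0<i<k}2r_i\log(2r_i)+A\Delta .
\end{equation}
For $k=1$ both sides vanish, with $0\log0=0$. Otherwise, let the first cut have radius $t$ and altitude $H$. Use the subscripts $1,2$ for the halves with end radii $(r,t)$ and $(t,s)$. Then $w=w_1+w_2+2t$ and $\Delta=\Delta_1+\Delta_2+D$, where $D=d_1+d_2-d$. By (\ref{vrec}) and $v_1,v_2\le1$,
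\begin{align*}
w\log v\le{}&w_1\log v_1+w_2\log v_2\\
&+(w_2+t)\log\frac{Hv_1}{\ell_t}+(w_1+t)\log\frac{Hv_2}{\ell_t}.
\end{align*}
Put $g_j=\zeta+\log(\max(d_j,c\cL_j)/H)$. As $H\le d_j$, we have $g_j\ge\zeta$. By (\ref{stretch}), $Hv_1\le\ell_re^{-g_1}$ and $Hv_2\le\ell_se^{-g_2}$. Insert these bounds and the induction hypothesis. The terms containing $\ell$ add up to
\[
w\log(\ell_r\ell_s)-t\log(\ell_r\ell_s\ell_t^2)\le w\log(\ell_r\ell_s)-4t\log(2t),
\]
because $\ell_r,\ell_s\ge\ell_t\ge2t$. We obtain
\[
w\log v\le\Phi+7w\,\mathrm{Ent}-W-AD,\qquad W:=(w_2+t)g_1+(w_1+t)g_2\ge\zeta w,
\]
where $\mathrm{Ent}\le\log3$ is the entropy of the probability vector $(w_1,w_2,2t)/w$. It remains to check that $7w\,\mathrm{Ent}\le W+AD$.

Choose $\eta>0$ so that $7\,\mathrm{Ent}\le\zeta$ whenever one entry of the vector is at least $1-2\eta$. If $\min(w_1,w_2)+t\le\eta w$, then $7w\,\mathrm{Ent}\le\zeta w\le W$. So suppose that $w_1+t$ and $w_2+t$ both exceed $\eta w$. If $g_1\ge7\eta^{-1}\log3$, then $W\ge7w\log3$. Otherwise $H\ge c'\max(d_1,c\cL_1)$, with $c'=3^{-7/\eta}$. Comparing the two sides of the triangle with their projections on the base, we then find
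\[
D\ge d_1-\sqrt{d_1^2-H^2}\ge\frac{H^2}{2d_1}\ge\frac{c'^2c\,\cL_1}2\ge\frac{c'^2c\,\eta}2\,w .
\]
Thus $A=14\log3/(c'^2c\eta)$ suffices, and (\ref{pot}) is proved.

\emph{Step 3.} Let $s=r$ and $d\ge4r$. Then $w\ge d-2r\ge d/2$ and $\Delta\le\cL-d\le w$, and all radii are at most $r$. Dividing (\ref{pot}) by $w$ gives
\[
v\le e^A\ell_r^2(2r)^5w^{-7}\le e^A\Big(\frac{\ell_r}{2r}\Big)^2\Big(\frac{4r}d\Big)^7 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{t:crit}}\label{s:pf1}

If $\rho>\tau_c$, Lemma \ref{l:seed} applies to some $r$. The added ball meets finitely many others. So, for large $n$, the stationary model has an infinite cluster with positive probability, and $\theta_n>0$ by the Mecke formula. The converse takes three steps.

\emph{Rounding the radii.} Fix $\epsilon>0$ and consider the grid $\{R^*e^{j\epsilon}:j\ge0\}$. Let $\hat X_n$ be the largest grid point not exceeding $\max(\bar X_n,R^*)$. Shrink space by the factor $e^{-\epsilon}$, and then enlarge each radius from $e^{-\epsilon}\bar X_n$ to $\hat X_n$. This \emph{rounded model} has intensity $\hat\Lambda_n=e^{\epsilon n}\Lambda_n$, and its percolation probability is at least $\theta_n$.

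When we work in the rounded model, $a$, $p$, $M$ and $r_c$ are taken at parameter $\rho+2\epsilon$. For grid points $t$, (\ref{ldp}) gives
\[
\PP(\hat X_n\ge t)\preceq e^{-nJ(t)},\qquad\hat\Lambda_n\PP(\hat X_n\ge t)\preceq(e^{-\epsilon}a(t))^n,
\]
as required in Lemma \ref{l:finite}. Let
\[
b(L):=\limsup_n\big(\hat\Lambda_n\EE[\hat X_n^n;\hat X_n\ge L]\big)^{1/n}.
\]
By (\ref{tail}), $b(L)\to0$ as $L\to\infty$. For a grid point $L$ and any $L'>L$ we have $b(L)\le\max(L'a(L),b(L'))$, so $b(L)=0$ if $a(L)=0$. The mean number of balls of radius at least $L$ that meet $B(0,D)$ is $\hat\Lambda_n\EE[(D+\hat X_n)^n;\hat X_n\ge L]$. It is both
\begin{equation}\label{big}
\preceq\big((1+D/L)b(L)\big)^n\qquad\text{and}\qquad\preceq\max\big(2Da(L),2b(L)\big)^n .
\end{equation}

\emph{A finite size criterion.} We follow \cite{Gou}, keeping track of the dimension. Let $\pi(R)$ be the probability that the balls of radius at most $R$ cover a curve joining the spheres of radii $R$ and $2R$ about a given point. This event depends only on the centers within distance $3R$ of that point.

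A sphere of radius $R'$ is covered by at most $(1+2R'/R)^n$ balls of radius $R$ centered on it. Cover in this way the spheres of radii $10R$ and $20R$. Suppose that there is a crossing at scale $10R$ and that no ball of radius larger than $R$ meets $B(0,20R)$. Then there is a crossing at scale $R$ about one of the centers on each sphere. For a given pair of centers these two events are independent. Hence
\[
\pi(10R)\le861^n\pi(R)^2+21^n\hat\Lambda_n\EE[\hat X_n^n;\hat X_n>R].
\]
Put $u_i=861^n\pi(10^iR)$ and $b_i=(21\cdot861)^n\hat\Lambda_n\EE[\hat X_n^n;\hat X_n>10^iR]$, so that $u_{i+1}\le u_i^2+b_i$. Suppose that
\begin{equation}\label{crit}
u_0\le1/2,\qquad b_0\le1/4 .
\end{equation}
Then $b_i\downarrow0$ and $u_i\le1/2$ for all $i$, and therefore $u_i\to0$. The probability that an unbounded cluster meets $B(0,10^iR)$ is at most $u_i+b_i$. So (\ref{crit}) implies $\theta_n=0$.

Since $\pi(1)\le\hat\Lambda_n\EE[(2+\hat X_n)^n]$, condition (\ref{crit}) holds with $R=1$ for large $n$ if $\rho$ is sufficiently negative. With the first paragraph of the proof, this shows that $\tau_c>-\infty$. We already know that $\tau_c\le\tau_v-\log2$.

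\emph{The initial scale.} Let $\rho+2\epsilon<\tau_c$. To obtain (\ref{crit}) for all large $n$, it suffices to show that $\limsup_n\pi(R)^{1/n}\to0$ along some sequence $R\to\infty$.

Let $L\le R$ be a grid point, and let $\cT$ consist of the grid points below $L$. Cover the spheres of radii $R$ and $2R$ by balls of radius $L$. This gives
\begin{multline}\label{init}
\pi(R)\le\Big(\frac{15R^2}{L^2}\Big)^n\sup_{d\ge R}P(L,L,d)\\
+\PP\big(\text{a ball of radius}\ge L\text{ meets }B(0,2R)\big).
\end{multline}

If $a$ vanishes somewhere, let $L$ be its first zero on the grid. By (\ref{big}), the last term of (\ref{init}) decays faster than exponentially. A path counted in the first term has at least $R/(2L)-1$ intermediate balls. Lemma \ref{l:finite}(a) gives the claim as $R\to\infty$.

If $a>0$ everywhere, let $L\to\infty$ along the grid and take $R=\sqrt{L/a(L)}$. Then $(L/R)^2=La(L)\to0$ and $Ra(L)=L/R$. By Lemma \ref{l:decay}, for large $L$ we have $p(L,L,d)\le C(L/R)^3$ for all $d\ge R$, with $C$ independent of $L$. Lemma \ref{l:finite}(b), (\ref{big}) and (\ref{init}) now give
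\[
\limsup_n\pi(R)^{1/n}\le\max\big(15CL/R,\ 4L/R,\ 2b(L)\big)\longrightarrow0 .
\]
This completes the proof.

\subsection{Proof of Theorem \ref{t:exp}}

\emph{Lower bound on $\theta_n$.} Let $\tau_c<\rho'<\rho$. Multiplying the points and radii of a seed for $\rho'$ by $e^{\rho'-\rho}$ gives a seed for $\rho$. Hence $r_c(\rho)\le e^{\rho'-\rho}r_c(\rho')$. Every chain in the definition of $\cE(\rho')$ therefore has $r_k>r_c(\rho)$. Take such a chain, with $\min_SF(S)>0$, and take $\alpha<1$ with $\alpha r_k>r_c(\rho)$.

Split the Poisson process into $k+1$ independent parts of equal intensity. This does not change $\rho$. The ball of the origin has radius larger than $\alpha r_0$ with probability $\succeq e^{-nJ(r_0)}$. For $1\le i\le k$, keep the balls of radius larger than $\alpha r_i$ in the $i$-th part. Lemma \ref{l:cover}, applied to the points $\alpha x_i$, gives a path to a ball of radius larger than $\alpha r_k$ with probability $\succeq(\alpha^k\min_SF(S))^n$. By Lemma \ref{l:seed}, that ball percolates through the last part with probability tending to $1$.

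Let $\alpha\to1$ and optimize over the chain. As $F$ increases with $\rho$, we get $\theta_n\succeq e^{-n\cE(\rho')}$. Then let $\rho'\uparrow\rho$.

\emph{Upper bound on $\theta_n$.} We work in the rounded model and show that $\theta_n\preceq e^{-n\cE(\rho+2\epsilon)}$. Call a ball \emph{large} if its radius is at least $r_c$, and \emph{small} otherwise. Let $\cT$ consist of the grid points below $r_c$. Since seeds exist, $\cT$ is finite and $a>0$ on $\cT$. The ball of the origin is large with probability $\preceq e^{-n\cE(\rho+2\epsilon)}$, by the case $k=0$ of (\ref{expo}). Suppose now that it is small.

Fix $\delta>0$. By Lemma \ref{l:finite}(a), there is $D$ such that the cluster of the origin formed by small balls lies in $B(0,D)$, except with probability $\preceq\delta^n$. By (\ref{big}), there is a grid point $L$ such that no Poisson ball of radius at least $L$ meets $B(0,D)$, except with probability $\preceq\delta^n$. If $a$ has a zero, we take for $L$ its first zero on the grid. Thus $a>0$ at all grid points below $L$.

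Outside these events, percolation requires a path of small balls from the origin to a large ball of radius less than $L$. Cut this path at each ball that is strictly larger than all the preceding ones. The resulting radii satisfy $t_0<\dots<t_{m-1}<r_c\le t_m<L$, and the intermediate radii of the $j$-th piece are at most $t_{j-1}$. There are finitely many such sequences. For each of them, the cutting bound gives a probability at most
\[
\PP(\hat X_n=t_0)\prod_{j=1}^m\hat\Lambda_n\PP(\hat X_n=t_j)\int P(t_{j-1},t_j,|y|)\,\mu(dy).
\]
By Lemma \ref{l:finite}(c) and (\ref{ME}), this is $\preceq e^{-n\cE(\rho+2\epsilon)}$. Let $\delta\to0$ and then $\epsilon\to0$.

\subsection{Proof of Theorem \ref{t:above}}

The formulas for $\tau_p$ and $\tau_v$ are unchanged if $I$ is replaced by $J$. So $\rho>\tau_p$ means that $(R^*+s)a(s)>1$ for some $s\ge R^*$. If $u$ denotes the maximum in (\ref{rcabove}), it follows that $u<R^*$. Every $r\in(u,R^*)$ starts a one-step seed. Hence $r_c\le u$, and $\cE(\rho)\le J(R^*)=0$.

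Let $0<r<u$. For $s\ge R^*$ we have $(r+s)a(s)\le(r+s)/(u+s)$. Since $sa(s)\to0$, we get $\sup_{s\ge0}(r+s)a(s)<1$. By Varadhan's lemma, the mean number $\Lambda_n\EE[(r+\bar X_n)^n]$ of balls meeting $B(0,r)$ tends to $0$. In view of Lemma \ref{l:seed}, this proves $r_c=u$. It also shows that
\[
1-\theta_n\ge(1-o(1))\,\PP(\bar X_n<r)\qquad(0<r<r_c).
\]
In the other direction, Lemma \ref{l:seed} gives
\[
1-\theta_n\le\PP(\bar X_n\le r)+\exp(-e^{cn})\qquad(r>r_c).
\]
The stated bounds follow from the LDP and the lower semicontinuity of $I$ on letting $r\to r_c$. Taking $r_c<r<R^*$ shows that $\theta_n\to1$ if $\bar X_n\to R^*$ in probability.

If $\rho>\tau_v$, then $\alpha sa(s)>1$ for some $s\ge R^*$ and $\alpha<1$, and $r_c=0$. Split the process into two halves. The number of balls of the first half that have radius larger than $\alpha s$ and cover the origin is Poisson with an exponentially large mean. Apply Lemma \ref{l:seed} to one of them, using the second half.

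\subsection{Proof of Theorem \ref{t:convex}}

Now $J$ vanishes on $[0,R^*]$ and equals $I$ on $[R^*,\infty)$. So $J$ is convex and $a$ is log-concave. By Hadamard's inequality, every chain satisfies
\begin{equation}\label{had}
F(\{1,\dots,j\})\le\prod_{i=1}^j(r_{i-1}+r_i)a(r_i).
\end{equation}
For a seed, let $\bar r$ be the mean of $r_1,\dots,r_k$. Since $r_0\le r_k$, Jensen's inequality and (\ref{had}) give $2\bar ra(\bar r)>1$. Hence $\tau_c\ge\tau_v-\log2$, and equality holds.

Let $\tau_c<\rho\le\tau_p$, and let $u$ be the right side of (\ref{rcconvex}). One-step seeds give $r_c\le u<\infty$, and $\rho\le\tau_p$ gives $u\ge R^*$. Put
\[
\psi(r):=\sup_{s\ge u}(r+s)a(s).
\]
Approaching $u$ from either side in its definition, and using that $a$ is bounded, we find $\psi(u)=1$. Consequently, for $r\le u$,
\begin{equation}\label{psi}
2ra(r)\le1,\qquad\frac{r+u}{2u}\le\psi(r)\le1 .
\end{equation}

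We claim that
\begin{equation}\label{super}
(r+t)a(t)\psi(t)\le\psi(r)\qquad(r,t\le u).
\end{equation}
Let $s\ge u$ and $z=t+s-u\ge t$. By log-concavity,
\[
(r+t)a(t)\,(t+s)a(s)\le(r+t)(u+z)a(u)a(z).
\]
If $z\ge u$, the right side is at most $(r+u)a(u)\le(r+u)/(2u)$. If $z<u$, then $a(u)a(z)\le a(\frac{u+z}2)^2\le(u+z)^{-2}$. The right side is then at most $(r+z)/(u+z)\le(r+u)/(2u)$. With (\ref{psi}), this proves (\ref{super}).

Consider a chain with $r_0<u$ that contains a radius at least $u$, the first one being $r_j$. By (\ref{had}) and (\ref{super}),
\[
F(\{1,\dots,j\})\le\psi(r_0)\le1 .
\]
A seed has $\bar r\ge u$, so it contains such a radius and cannot have $r_0<u$. Hence $r_c=u$. The same bound, which is approached by one-step chains, gives
\[
e^{-\cE(\rho)}=\sup_{0<r\le u}e^{-J(r)}\psi(r).
\]
Here $\psi(r)$ may be replaced by its lower bound $(r+u)/(2u)$. Indeed, for $r\le u\le s$ and $z=r+s-u$, convexity gives
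\[
e^{-J(r)}(r+s)a(s)\le e^{-J(u)}(u+z)a(z)=e^{-J(z)}(u+z)a(u).
\]
This is at most $e^{-J(u)}$ if $z\ge u$, and at most $e^{-J(z)}(z+u)/(2u)$ if $z<u$. The formula for $\cE$ in (\ref{econvex}) follows.

It remains to check that $\cE$ is continuous. The set of $(\rho,r,s)$ with $0<r\le s$ and $(r+s)a(s)>1$ is convex. So $u$ is a convex, hence continuous, function of $\rho\in(\tau_c,\infty)$. It is less than $R^*$ for $\rho>\tau_p$, so it equals $R^*$ at $\tau_p$. The function $J$, being convex and lower semicontinuous, is continuous on the interval where it is finite, and this interval contains $u$. Thus $\cE$ is continuous on $(\tau_c,\tau_p]$ and vanishes on $[\tau_p,\infty)$. Theorem \ref{t:exp} now gives the limit in (\ref{econvex}).

\section{Concluding Remarks}\label{s:concl}

\subsection{Scope of the Results}\label{s:scope}

Some condition such as (\ref{tail}) is needed. Moving a mass $(c/n)^n$ of the law of $\bar X_n$ to the point $n$ does not change $I$. Yet the balls of radius $n$ percolate on their own, for large $n$, as soon as $2c\sqrt{2\pi e}\,e^\rho>1$.

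Without convexity, $\cE$ can jump. Let $\bar X_n=3$ with probability $(2/5)^n$, and $\bar X_n=1$ otherwise. Then $\rho>\tau_c$ when $a(1)>5/12$, and $\rho=\tau_p$ when $a(1)=1/2$. For $a(1)<1/2$ the balls of radius $1$ are subcritical, and counting paths to a ball of radius $3$ gives $\theta_n\preceq(4/5)^n$. So $\cE$ drops from at least $\log(5/4)$ to $0$ at $\tau_p$. At any jump, both bounds of Theorem \ref{t:exp} are attained by letting $\rho_n\to\rho$ slowly from the appropriate side.

Our results concern exponential orders only. We do not obtain asymptotic equivalents of $\lambda_c(n)$, such as those of \cite{Pen,GL}; these depend on more than the rate function.

\subsection{Connection with Information Theory}

Let $Z$ be a centered Gaussian vector whose covariance is the Gram matrix of a chain. Its marginals have differential entropy $h(Z_S)=\frac{|S|}2\log(2\pi e)+\log V(S)$. So (\ref{tauc}) reads
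\[
\tau_c=\inf\ \max_{S\ne\emptyset}\frac1{|S|}\Big(\sum_{i\in S}J(r_i)-h(Z_S)\Big).
\]
The infimum is over radii with $r_k\ge r_0$ and over nondegenerate Gaussian vectors with $\EE(Z_i-Z_{i-1})^2\le(r_{i-1}+r_i)^2$, where $Z_0=0$. This has the form of a rate region in multiple description coding, with one constraint for each subset of codebooks.

\subsection{The Gaussian Grain Case}\label{s:gauss}

For the Gaussian grains of \cite{AB} with unit variance, $R^*=1$ and $I(r)=\frac{r^2-1}2-\log r$. Write $\beta=\rho+\frac12\log(2\pi e)$, and define $\beta_c,\beta_d,\beta_p,\beta_v$ likewise from the four thresholds. Theorem \ref{t:convex} and the values in \cite{AB} give
\[
\beta_c=\tfrac12-\log4\approx-0.886,\quad\beta_d\approx-0.801,\quad\beta_p\approx-0.753,\quad\beta_v\approx-0.193 .
\]

For $\beta_c<\beta<\frac14-\log3$, the critical radius is the root in $(\sqrt{3/2},\sqrt2)$ of $I(r)-\log(2r)=\beta$, and the minimum in (\ref{econvex}) is attained below $r_c$. The optimal chain has one step: the ball of the origin is somewhat larger than usual, and touches a ball of critical radius. As $\beta\downarrow\beta_c$, the exponent tends to approximately $0.116$.

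For $\frac14-\log3\le\beta\le\beta_p$, we have $\cE=I(r_c)$, and it is optimal for the ball of the origin to have the critical radius itself. In this range,
\[
r_c=\frac{s(2-s^2)}{s^2-1},\qquad\beta=I(s)+\log\Big(s-\frac1s\Big),
\]
where $s$ runs from $\sqrt{3/2}$ to the positive root of $s^3+s^2-2s-1=0$.

\end{document}
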